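\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\cA{\mathcal{A}}
\newcommand\cP{\mathcal{P}}
\newcommand\hE{\widehat{E}}
\newcommand\bbC{\mathbb C}
\newcommand\bbE{\mathbb E}
\newcommand\bbQ{\mathbb Q}
\newcommand\bbZ{\mathbb Z}
\newcommand\CI{{\mathcal{C}}^{\infty}}
\newcommand\CmI{{\mathcal{C}}^{-\infty}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\fTr{\operatorname{Tr}^{\flat}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ind{\operatorname{ind}}
\newcommand\inda{\operatorname{ind}_{\mathrm a}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Id{\operatorname{Id}}
\newcommand\SU{\operatorname{SU}}
\newcommand\PU{\operatorname{PU}}

\begin{document}
\title[Fractional index from a lifted parametrix]
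{Fractional and equivariant index from a lifted parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Mathai, Melrose and Singer which
recovers the fractional analytic index of a projective elliptic operator
from the index of a transversally elliptic operator. The projective
parametrix is pulled back to the principal bundle, where it computes the
equivariant index directly.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\cA$ be an Azumaya bundle of $N\times N$ matrix algebras over a compact
manifold $X,$ let $\pi:\cP\to X$ be its principal $\PU(N)$-bundle of
trivializations, and put $G=\SU(N).$ As in \cite{MMS06}, a pair
$\bbE=(E^+,E^-)$ of projective vector bundles is given by $G$-equivariant
bundles $\hE^\pm$ over $\cP$ on which each $z$ in the center $\bbZ_N$ acts
as multiplication by $z.$ A projective pseudodifferential operator
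$D\in\Psi^m_\epsilon(X;\bbE)$ is a Schwartz kernel supported within
$\epsilon$ of the diagonal of $X^2.$ If it is elliptic it has a parametrix
$Q$ of the same kind, and its fractional analytic index is
\begin{equation}
\inda(D)=\Tr(\Id-QD)-\Tr(\Id-DQ).
\label{inda}\end{equation}

An invariant, transversally elliptic operator $A$ from $\hE^+$ to $\hE^-$
has an index of a different sort, the distribution $\ind_G(A)$ on $G$ of
\cite{At74,Si73}. When the kernel of $A$ is supported close to the diagonal,
its integral over the fibers is a projective elliptic operator $\pi_*A.$
Mathai, Melrose and Singer \cite[Proposition~5]{MMS08} showed that
\begin{equation}
\ind_G(A)(\phi)=\inda(\pi_*A)
\label{main}\end{equation}
if $\phi\in\CI(G)$ has small support and equals $1$ near the identity $e.$
In terms of K-theory, the diagram
\begin{equation}
\xymatrix{
K^0(T^*X,\tau^*\cA)\ar[d]_{\inda}\ar[r]^{\iota}
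& K^0_{G}(T^*_{G}\cP)\ar[d]^{\ind_{G}}\\
\bbQ\subset\bbC & \CmI(G)\ar[l]^{\operatorname{ev}_\phi}
}
\label{diagram}\end{equation}
commutes. Here $\tau:T^*X\to X$ is the projection and $\iota$ pulls symbols
back to $T^*_G\cP=\pi^*T^*X.$ Both statements are proved in
Proposition~\ref{P:main} below.

The argument of \cite{MMS08} constructs a microlocal parametrix for $A,$
uses wavefront sets to extract a trace formula from it, compares this with
Atiyah's definition, and then carries products and traces down to $X.$ A
second route, noted there, is to compare the cohomological formul\ae\ for
the two sides, which needs both index theorems. The whole distribution
$\ind_G(A)$ has been computed cohomologically by Yamashita \cite{Ya} for the
Dirac operator, by Paradan \cite{Pa} in general and by Baldare \cite{Ba} for
families.

In this note no parametrix for $A$ is constructed. The parametrix $Q$ already
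present in \eqref{inda} is pulled back to a kernel $C$ on $\cP^2.$ If
$T_\phi$ is the average of the group action against $\phi,$ then near the
diagonal
\[
T_\phi-CA=\pi^*(\Id-QD),\qquad T_\phi-AC=\pi^*(\Id-DQ).
\]
These errors are in general singular elsewhere, but that does not matter. By
Proposition~\ref{P:flat}, any $C$ whose errors are smooth near the diagonal
computes Atiyah's index, and \eqref{main} follows at once. Thus the
microlocal parametrix, the wavefront sets, the composition theorem for
$\pi_*$ and the separate comparison with Atiyah's definition all drop out.
Beyond the basic elliptic calculus, the only analysis used is that a heat
kernel concentrates on the diagonal. Its asymptotic expansion is not needed.

The ingredients are classical. The map $\pi_*$ is that of \cite{MMS08}.
Lifting a parametrix with small support is the device of Atiyah's $L^2$ index
theorem \cite{At76}, and the flat trace is due to Atiyah and Bott \cite{AB}.
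The cancellation of heat traces is that of McKean and Singer \cite{McS}.
Adding the Casimir operator to $A^*A$ goes back to \cite{At74}; for heat
kernel arguments based on it see \cite{BKR,Ho}.

\section{Flat traces and the equivariant index}

In this section $G$ is any compact Lie group. It acts on a compact manifold
$M$ and on hermitian bundles $F^\pm,$ preserving a density $dp$ which is used
to identify operators with kernels. Pseudodifferential operators are
classical and of real order. The action on sections gives the operators
\[
T_\chi=\int_G\chi(g)\,g\,dg\quad(\chi\in\CI(G)),\qquad
\Delta=-\sum_iY_i^2,
\]
where $Y_i$ is an orthonormal basis of the Lie algebra for an invariant inner
product. Both commute with all invariant operators, and $\Delta$ is itself
invariant. The principal symbol of $\Delta$ is a non-negative scalar which
vanishes exactly on $T^*_GM,$ the set of covectors annihilating the orbits.

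Let $A\in\Psi^m(M;F^+,F^-)$ be invariant and transversally elliptic, so
$\sigma(A)$ is invertible on $T^*_GM\setminus0.$ Write $V^+_\lambda$ and
$V^-_\lambda$ for the null spaces of $A$ and $A^*$ within the
$\lambda$-eigenspace of $\Delta.$ By \cite[Lecture~2]{At74} they are finite
dimensional, and the index is the distribution defined by the absolutely
convergent series
\begin{equation}
\ind_G(A)(\chi)=\sum_\lambda
\left(\Tr(T_\chi|V^+_\lambda)-\Tr(T_\chi|V^-_\lambda)\right).
\label{indG}\end{equation}

For a distributional kernel $K$ and a smooth kernel $J,$ let $\Tr(KJ)$ be the
pairing $\iint\tr K(p,q)J(q,p)\,dp\,dq.$ If $K$ is smooth near the diagonal,
its flat trace is
\[
\fTr K=\int_M\tr K(p,p)\,dp.
\]
By a Sobolev inner product is meant one of the form
$(\Lambda^{-1}u,v)_{L^2},$ with $\Lambda$ a real power of $1+\nabla^*\nabla$
for an invariant connection. The following fact is standard; a proof is
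included since $L$ need not be differential.

\begin{lemma}\label{L:heat} Let $L\in\Psi^2(M;F)$ be elliptic, and
self-adjoint and non-negative for a Sobolev inner product. If $K$ is smooth
near the diagonal then $\Tr(Ke^{-tL})\to\fTr K$ as $t\downarrow0.$
\end{lemma}

\begin{proof} Split $K$ into a smooth kernel and one vanishing near the
diagonal. Since the kernel $H_t$ of $e^{-tL}$ tends to that of $\Id$ as a
distribution, the result holds for the first part. For the second we need
$H_t\to0$ in $\CI$ off the diagonal, and by Ascoli's theorem it is enough to
show that $H_t$ is bounded there in $\CI$ for $0<t\le1.$

The spectral theorem, elliptic regularity and interpolation give, for all
real $r$ and integers $k\ge0,$
\begin{equation}
\|e^{-tL}\|_{H^r\to H^{r+2k}}=O(t^{-k}),\qquad 0<t\le1.
\label{gain}\end{equation}
For $f\in\CI(M)$ put $\ad(P)=[f,P].$ Duhamel's formula is
$\ad(e^{-tL})=-t\int_0^1e^{-t(1-s)L}\ad(L)e^{-tsL}ds.$ Iterating it,
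$\ad^j(e^{-tL})$ is a finite linear combination of integrals, over simplices
$s_0+\dots+s_k=1,$ of
\[
t^k\,e^{-ts_0L}\ad^{j_1}(L)\,e^{-ts_1L}\cdots\ad^{j_k}(L)\,e^{-ts_kL},
\qquad j_1+\dots+j_k=j.
\]
The commutators have total order $2k-j.$ Some $s_i$ is at least $1/(k+1),$ so
by \eqref{gain} that exponential, together with $t^k,$ gains $2k$ derivatives
uniformly. Hence $\ad^j(e^{-tL}):H^{-j/2}\to H^{j/2}$ is uniformly bounded,
and its kernel $(f(p)-f(q))^jH_t(p,q)$ is bounded in $\mathcal C^l$ when
$j>2l+\dim M.$ Any two distinct points are separated by some $f.$
\end{proof}

\begin{proposition}\label{P:flat} Let $\chi\in\CI(G),$ and let
$C:\CI(M;F^-)\to\CmI(M;F^+)$ be any continuous linear map such that
$T_\chi-CA$ and $T_\chi-AC$ are smooth near the diagonal. Then
\begin{equation}
\ind_G(A)(\chi)=\fTr(T_\chi-CA)-\fTr(T_\chi-AC).
\label{flat}\end{equation}
\end{proposition}

\begin{proof} Give $F^+$ the Sobolev inner product with
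$\Lambda=(1+\nabla^*\nabla)^{1-m}$ and $F^-$ the $L^2$ inner product. The
adjoint of $A$ is then $A^\dagger=\Lambda A^*,$ which has order $2-m$ and the
same null space as $A^*.$ The invariant operators
\[
L_+=A^\dagger A+\Delta,\qquad L_-=AA^\dagger+\Delta
\]
have order $2$ and are self-adjoint and non-negative. They are elliptic,
because the two summands have non-negative symbols, the first invertible on
$T^*_GM\setminus0$ and the second off it. Since $AL_+=L_-A,$
\[
\Tr(CAe^{-tL_+})=\Tr(Ce^{-tL_-}A)=\Tr(ACe^{-tL_-}),
\]
and therefore
\begin{multline}
\Tr\left((T_\chi-CA)e^{-tL_+}\right)-\Tr\left((T_\chi-AC)e^{-tL_-}\right)\\
=\Tr(T_\chi e^{-tL_+})-\Tr(T_\chi e^{-tL_-}).
\label{cancel}\end{multline}
Compute the right side on the finite-dimensional joint eigenspaces where
$\Delta=\lambda$ and $L_\pm=\lambda+\mu.$ For $\mu\ne0,$ $A$ is an
equivariant isomorphism between the two spaces, with inverse
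$\mu^{-1}A^\dagger,$ so their contributions cancel. For $\mu=0$ the spaces
are $V^\pm_\lambda.$ The right side of \eqref{cancel} is thus the series
\eqref{indG} with a factor $e^{-t\lambda}$ inserted. Let $t\downarrow0$ and
apply Lemma~\ref{L:heat} on the left.
\end{proof}

In \cite{MMS08} the index is written as
$\Tr(T_\chi(AB-\Id))-\Tr(T_\chi(BA-\Id)),$ where $B$ is chosen to make both
operators smoothing. This is the case $C=T_\chi B$ of \eqref{flat}, so what
follows applies to either definition.

\section{Lifted parametrices and the fractional index}

Now take $G=\SU(N)$ and $M=\cP.$ Let $dp$ be the product of a density $dx$ on
$X$ with the invariant measure of mass one on the fibers. The index
\eqref{indG} scales with the Haar measure, so \eqref{main} presupposes a
normalization, which is left implicit in \cite{MMS08}. We give $dg$ total
mass $N;$ it then agrees locally with the probability measure on $\PU(N).$

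Let $s$ be a section of $\cP$ over a coordinate ball $U$ and let $W$ be a
small coordinate ball around $e\in G.$ The map $(x,g)\mapsto g\,s(x)$
identifies $U\times W$ with an open subset of $\cP,$ which we call a
\emph{box}. In a box $dp=dx\,dg,$ and the action of $g$ identifies the fiber
of $\hE^\pm$ at $(x,g)$ with the fiber at $s(x).$

Projective kernels are defined in \cite{MMS06} as follows. Over an invariant
neighborhood $\Omega$ of the diagonal of $\cP^2,$ the fibers of
$\Hom(\hE^\pm,\hE^\pm)$ at $(p,q)$ and $(gp,hq)$ are identified by the action
of $(g,h)$ whenever $g^{-1}h$ is close to $e.$ The resulting bundles near the
diagonal of $X^2$ \cite[Proposition~1]{MMS06} are those in which projective
kernels take values. So a projective kernel $Q$ has a pull-back $\pi^*Q$
over $\Omega.$ In a small box, projective kernels are ordinary kernels on
$s^*\hE^\pm,$ with the ordinary symbol, composition and trace density, and
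\begin{equation}
(\pi^*Q)(x,g;y,h)=Q(x,y).
\label{pull}\end{equation}
In the other direction, an invariant kernel $A$ supported in $\Omega$ has the
push-forward
\[
(\pi_*A)(x,y)=\int_{\pi^{-1}(x)\times\pi^{-1}(y)}A(p,q),
\]
fiber integrals being taken in the sense of distributions.

Fix invariant metrics making $\pi$ a Riemannian submersion, and cover $\cP$
by finitely many boxes whose squares lie in $\Omega.$ Choose $\epsilon>0$
small enough for \eqref{inda} to be defined and for each ball of radius
$3\epsilon$ to lie in one of these boxes. Each computation below takes place
within such a ball.

\begin{lemma}\label{L:push} Let $A\in\Psi^m(\cP;\hE^+,\hE^-)$ be invariant,
with kernel supported in $\{d(p,q)<\epsilon\},$ and put $D=\pi_*A.$ Then
\begin{equation}
\int A(x,g;y,h)\,dh=D(x,y)=\int A(x,g;y,h)\,dg.
\label{one}\end{equation}
Moreover $D\in\Psi^m_\epsilon(X;\bbE),$ and $\sigma(D)$ pulls back to the
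restriction of $\sigma(A)$ to $T^*_G\cP.$
\end{lemma}

\begin{proof} The kernel is invariant under the diagonal action, which is
transitive on each factor of $\pi^{-1}(x)\times\pi^{-1}(y).$ Its integral
over one factor is therefore constant on the other, and so equals the double
integral. This is \eqref{one}. The first equality says that $A$ acts as $D$
on sections independent of $h.$ Apply this to $e^{iy\cdot\xi},$ in local
frames for $s^*\hE^\pm.$ If $a(x,g;\xi,\eta)$ is the full symbol of $A$ in
the box, it follows that $D$ has full symbol $a(x,g;\xi,0)$ for any fixed
$g.$ This is classical of order $m,$ and $\{\eta=0\}$ is $T^*_G\cP.$
\end{proof}

\begin{proposition}\label{P:main} Suppose $\phi\in\CI(G)$ equals $1$ near
$e$ and vanishes near the other points of $\bbZ_N.$ If $A$ is as in
Lemma~\ref{L:push} and is transversally elliptic, then $\pi_*A$ is elliptic
and
\[
\ind_G(A)(\phi)=\inda(\pi_*A).
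\]
Consequently the diagram \eqref{diagram} commutes.
\end{proposition}

\begin{proof} By Lemma~\ref{L:push}, $D=\pi_*A$ is elliptic. Let $Q$ be a
parametrix as in \eqref{inda}, supported within $\epsilon$ of the diagonal.
Let $C$ be $\pi^*Q$ multiplied by a smooth function which is supported in
$\{d<3\epsilon\}$ and equals $1$ on $\{d\le2\epsilon\}.$ At pairs of points
less than $\epsilon$ apart the cutoff does not affect $AC$ or $CA,$ so
\eqref{pull} and \eqref{one} give
\begin{align*}
(AC)(x,g;y,h)&=\int A(x,g;x',g')\,Q(x',y)\,dx'dg'=(DQ)(x,y),\\
(CA)(x,g;y,h)&=\int Q(x,x')\,A(x',g';y,h)\,dx'dg'=(QD)(x,y).
\end{align*}
The elements of $G$ carrying $(x,h)$ to $(x,g)$ are the $zgh^{-1}$ with
$z\in\bbZ_N.$ Hence
\[
T_\phi(x,g;y,h)=\delta(x-y)\sum_{z\in\bbZ_N}z\,\phi(zgh^{-1}),
\]
which is $\delta(x-y)$ for $g$ close to $h.$ Near the diagonal we therefore
have
\[
T_\phi-CA=\pi^*(\Id-QD),\qquad T_\phi-AC=\pi^*(\Id-DQ).
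\]
These kernels are smooth there and, since the fibers have mass one, their
flat traces are $\Tr(\Id-QD)$ and $\Tr(\Id-DQ).$ So \eqref{flat} is the
required identity.

For the diagram, recall from \cite{MMS06} that a class in
$K^0(T^*X,\tau^*\cA)$ is represented by an elliptic symbol $\sigma,$ and that
$\inda[\sigma]$ is the index of any projective operator with this symbol.
Pull $\sigma$ back to $T^*_G\cP,$ extend it to a homogeneous symbol on
$T^*\cP\setminus0,$ quantize with support in $\{d<\epsilon\}$ and average
over $G.$ The resulting operator $A$ is transversally elliptic, with
$[\sigma(A)]=\iota[\sigma],$ and $\sigma(\pi_*A)=\sigma$ by
Lemma~\ref{L:push}. Now apply the identity just proved.
\end{proof}

\begin{remark} No orientation of $X$ has been used. The argument also applies
unchanged to a finite central extension of any compact structure group,
provided the kernel of the extension acts on $\hE^\pm$ through a single
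character.
\end{remark}

\begin{remark} That $\inda$ takes values in $\bbQ$ is deduced in
\cite{MMS06} from the index formula. It can also be read off here. Taking
$C=0$ in Proposition~\ref{P:flat} shows that $u=\ind_G(A)$ is supported in
$\bbZ_N;$ let $r$ be its order. Put $w(g)=\overline{\tr g}/N$ and
$f=w\,P(w^N),$ where $P$ is the Taylor polynomial of degree $r$ of
$t^{-1/N}$ at $t=1.$ Since $f(zg)=\bar zf(g),$ the $N$ central points
contribute equally to $u(f).$ Since $f-1$ vanishes to order $r+1$ at $e,$
each contributes $u(\phi).$ Thus $\inda(\pi_*A)=u(f)/N.$ This is rational,
because $f$ is a rational combination of characters and $u$ is an integer on
each character.
\end{remark}

\end{document}
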